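# Sharp thresholds for factorising the language of an infinite word

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassaigne, Frid, Puzynina and Zamboni proved that an infinite word has complexity $O(n)$ if and only if all its factors are products of two words from a language of bounded complexity. For every $k$, we determine the largest order of complexity that guarantees such a factorisation into $k$ pieces. It is $n\log\log n$ for $k=3$ and $n\log n\log\log n\log\log\log n\cdots$ for $k=4,5$. The later thresholds follow the inverse Ackermann hierarchy. We also prove optimal bounds at higher complexities. In particular, the largest cost of a word of complexity $O(n^\alpha)$ is exactly $\alpha-1$.

## 1. Introduction

For a language $S$, let $p_S(n)$ be the number of its words of length $n$. For an infinite word $x$ over a finite alphabet, let $\mathrm{Fac}(x)$ be its set of factors, and put $p_x=p_{\mathrm{Fac}(x)}$. Following [3], let $d_\alpha(x)$ be the least $k$ such that $\mathrm{Fac}(x)\subseteq S^k$ for some $S$ with $p_S(n)=O(n^\alpha)$, or $\infty$ if there is none. The *cost* of $x$ is
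$$c(x)=\inf\{\alpha\ge0:d_\alpha(x)<\infty\}.$$

### Previous results

To my knowledge, the best previous results are those of Cassaigne, Frid, Puzynina and Zamboni [1–3]. I quote [3] from its arXiv version.

* Their main theorem states that $d_0(x)\le2$ if and only if $p_x(n)=O(n)$.
* For recurrent aperiodic $x$, they obtain $\mathrm{Fac}(x)\subseteq S^2$ with $p_S(n)=O(p_x(8n)p_x(3n)/n^2)$. They deduce that complexity $O(n^\alpha)$, with $\alpha\ge1$, implies $c(x)\le\min(\alpha,2\alpha-2)$.
* They construct words with $d_0=\infty$ and complexity $O(n^2\omega(n))$, where $\omega\to\infty$ arbitrarily slowly. For $2<\alpha<3$, they construct words of complexity $O(n^\alpha)$ and cost at least $\alpha-2$.

These results give no superlinear complexity bound that forces $d_0<\infty$. The authors ask for the least complexity of a word with $d_0=\infty$ [1]. They also ask whether a word of subquadratic complexity can have positive cost, and whether a word can have $c=0$ and $d_0=\infty$ [3].

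### New results

Call $f:[1,\infty)\to[1,\infty)$ *regular* if $f(y)/y$ is nondecreasing and $f(2y)=O(f(y))$. For $y\ge0$, define
$$g_1(y)=\max(1,y),\qquad \Lambda_s(y)=\int_1^y\frac{dv}{g_s(v)},\qquad
g_{s+1}(y)=\begin{cases}1&y\le1,\\ g_s(y)\,g_{s+1}(\Lambda_s(y))&y>1.\end{cases}$$
The recursion terminates because $\Lambda_s(y)\le y-1$ for $y\ge1$. For example,
$$g_2(y)=y\,\ln y\,\ln\ln y\cdots,$$
where the product runs over the factors exceeding $1$. The functions $\Lambda_1,\Lambda_2,\Lambda_3,\dots$ are continuous versions of $\log,\log^*,\log^{**},\dots$. Put
$$\tau_2(n)=n,\qquad \tau_3(n)=n\ln\ln(n+16),\qquad \tau_{2s}=\tau_{2s+1}=g_s\quad(s\ge2).$$

**Theorem A.** Let $k\ge2$.

1. Every infinite word with $p_x=O(\tau_k)$ satisfies $d_0(x)\le k$.
2. If $f$ is regular and $f/\tau_k\to\infty$, there is a binary Toeplitz word with $p_x=\Theta(f)$ and $d_0(x)>k$.

The case $k=2$ corresponds to the main theorem of [1–3]. All cases $k\ge3$ are new. For these $k$, part 1 has no converse, since [3] gives words with $d_0=k$ and complexity $\Omega(n^{k-1})$.

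**Theorem B.**

1. There is an absolute integer constant $C$ such that every infinite word $x$ satisfies $\mathrm{Fac}(x)\subseteq S^2$ for some $S$ with
$$p_S(n)\le C\left(1+\frac{p_x(Cn)}n\right)\qquad(n\ge1).$$
2. If $f$ is regular and $p_x=O(f)$, then for every $s\ge1$ there is $S$ with
$$\mathrm{Fac}(x)\subseteq S^{2s},\qquad p_S=O(1+f/g_s).$$
3. For every regular $f$ there is a binary Toeplitz word $x_f$ of complexity $\Theta(f)$ with the following property. If $\mathrm{Fac}(x_f)\subseteq S^k$, where $k=2s$ or $k=2s+1\ge5$, then
$$\sum_{n=1}^N\frac{p_S(n)}{f(n)}=\Omega(\Lambda_s(N)).$$
In particular, $p_S$ is not $o(f/g_s)$.

**Corollary C.**

1. For every $\alpha\ge1$, the largest cost of a word of complexity $O(n^\alpha)$ is exactly $\alpha-1$. In particular, subquadratic complexity allows positive cost.
2. Complexity $O(g_s)$ for some $s$ forces $d_0<\infty$. Every regular $f$ with $f/g_s\to\infty$ for all $s$ is the order of complexity of a word with $d_0=\infty$.
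3. Some word of complexity $\Theta(n\log^2n)$ has $c=0$ and $d_0=\infty$.
4. Every pure morphic word whose complexity is not $\Theta(n^2)$ has $d_0\le4$.

For three pieces I determine the threshold for bounded $p_S$, but not the optimal growth of $p_S$ above it.

**Sources of ideas.** Lemma 2 adapts the first-occurrence count used for block trees by Kociumaka, Navarro and Prezza [6]. Routing through sparse hubs, and the graph bound in Lemma 6, come from the work of Yao [8] and Alon and Schieber [4] on range queries. Counting "full lengths" is a device from [1, 3]. The words $x_f$ are a variant of the Toeplitz words of Cassaigne and Karhumäki [5]. The main new tool is Lemma 4. Theorems A and B are proved without relying on these papers.

## 2. Preliminaries

Positions start at $0$, and $W[z,z')$ is the factor of $W$ occupying positions $z,\dots,z'-1$. Intervals of positions are intervals of integers.

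**Lemma 1.** Each $g_s$ is regular on $[1,\infty)$, and $g_{s+1}\ge g_s$. Moreover:

* (a) $\Lambda_{s+1}(y)=1+\Lambda_{s+1}(\Lambda_s(y))$ for $y\ge1$, and $\Lambda_s(y)\to\infty$.
* (b) $g_s(cy)/g_s(y)\to c$ for fixed $c\ge1$, and $g_s(y)=y^{1+o(1)}$.
* (c) If $r<s$, then $g_s(y)\le g_r(y)\Lambda_r(y)^2$ for large $y$.
* (d) $\Lambda_s(cy)\le\Lambda_s(y)+\ln c$ for all $c,y\ge1$. If $s\ge2$, then $\Lambda_s(y^c)-\Lambda_s(y)\to0$ for fixed $c\ge1$.

*Proof.* Induction on $s$ and on $\lceil y\rceil$ shows that $g_s$ is continuous, nondecreasing and piecewise $C^1$, and that $g_{s+1}/g_s$ is nondecreasing and at least $1$. Hence $g_s(y)/y$ is nondecreasing on $[1,\infty)$. Regularity will follow from (b).

(a) Substitute $v'=\Lambda_s(v)$ in the integral defining $\Lambda_{s+1}$. This gives the identity. If $\Lambda_s\to\infty$, the identity excludes a finite limit for $\Lambda_{s+1}$.

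(b) Put $\eta_s(y)=yg_s'(y)/g_s(y)$, using right derivatives. It suffices to show $\eta_s\to1$, which is clear for $s=1$. For $y>1$,
$$\eta_{s+1}(y)=\eta_s(y)+\frac{y}{g_s(y)\Lambda_s(y)}\,\eta_{s+1}(\Lambda_s(y)).$$
The fraction tends to $0$, so eventually $\eta_{s+1}(y)\le2+\frac12\eta_{s+1}(\Lambda_s(y))$. Since $\eta_{s+1}$ is nonnegative and locally bounded, and $\Lambda_s(y)\le y-1$, it is bounded. The displayed identity then gives $\eta_{s+1}\to1$.

(c) We have $g_s/g_r=\prod_{i=r}^{s-1}g_{i+1}(\Lambda_i)$. The first factor is $\Lambda_r^{1+o(1)}$. The others are $\Lambda_r^{o(1)}$, because eventually $\Lambda_i\le\Lambda_{r+1}\le1+\ln\Lambda_r$ for $i>r$.

(d) Use $g_s(y)\ge y$ and, for $s\ge2$ and large $y$, $g_s(y)\ge y\ln y\ln\ln y$. ∎

Until the end of Section 5, fix $x$ and put
$$\mathcal L=\mathrm{Fac}(x),\qquad m_j=16^j.$$
We call $j$ a *level*.

**Lemma 2.** For each $j\ge0$ there is a set $\mathcal C_j\subseteq\mathcal L$ of words of length $32m_j$ such that every word of $\mathcal L$ of length at most $m_{j+1}$ occurs in one of them, and
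$$T_j:=|\mathcal C_j|\le1+\frac{p_x(3m_{j+1})}{m_{j+1}}.$$

*Proof.* Put $m=m_{j+1}$. Let $I$ be the set of $i$ such that the first occurrence in $x$ of some factor of length $m$ starts in $[im,(i+1)m)$. The words $x[im,(i+2)m)$, for $i\in I$, have the covering property.

If $i\in I\setminus\{0\}$ and $(i-1)m<z\le im$, then $[z,z+3m)$ contains a first occurrence. It is therefore itself the first occurrence of $x[z,z+3m)$. Thus $(|I|-1)m\le p_x(3m)$. ∎

For each $j$ and each word of $\mathcal L$ of length at most $m_{j+1}$, fix one occurrence in a word of $\mathcal C_j$. Call it the word's *home* in $\mathcal C_j$.

## 3. Routings

In the constructions, $S$ contains the empty word and is only ever enlarged. In a word $W$, we say that $z$ *reaches $h$ in $t$ steps* if $z\le h$ and $W[z,h)\in S^t$. Reaching a set means reaching one of its elements.

**Definition.** A *$(t,w,L)$-routing* for $S$ assigns to each $W\in\mathcal L$ a set of positions, called *hubs*, such that:

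* any $w$ consecutive positions contain at most two hubs;
* every $z$ with $0\le z\le|W|-L$ reaches in $t$ steps a hub $h<z+L$.

A routing remains valid if $S$ or $L$ is increased. Declaring every position a hub gives the *trivial* $(0,2,1)$-routing.

A *backward routing* is a routing for the reversals of $\mathcal L$ and $S$. In the original coordinates, it provides for each $z'\in[L,|W|]$ a hub $h'\in(z'-L,z']$ with $W[h',z')\in S^t$. Our constructions use only Lemma 2 and the fact that $\mathcal L$ is closed under factors, so they work in both directions.

### Joining two routings

**Lemma 3.** Suppose that $S$ has forward and backward $(t,w,m_{J-1})$-routings. Let $q\ge1$ be an integer with $q(q+1)\le\min(w,m_{J-1})$. By adding at most $4\lceil512T_J/q\rceil$ words of each length in $(m_{J-1},m_{J+1}]$, one can ensure that $S^{2t+2}$ contains every word of $\mathcal L$ with length in $(m_J,m_{J+1}]$.

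*Proof.* Put $m=m_{J-1}$. Number the pairs $(W,c)$, where $W\in\mathcal C_J$ and $c\in\{0,m,\dots,511m\}$, by $\nu=1,\dots,512T_J$.

Consider a word to be factorised, with home $W[z,z')$. Then $z'-z>16m$. The routings give hubs $h\in[z,z+m)$ and $h'\in(z'-m,z']$. Let $c$ be the multiple of $m$ in $[z+2m,z+3m)$, and let $\nu$ be the number of $(W,c)$. By the Chinese remainder theorem, some $y\in[c,c+q(q+1))$ satisfies
$$y-h\equiv\nu\pmod q,\qquad h'-y\equiv\nu\pmod{q+1}.$$
Add $W[h,y)$ and $W[y,h')$ to $S$. Their lengths lie in the stated range, and now $W[z,z')\in S^{2t+2}$.

Fix $n$. An added word $W[h,y)$ of length $n$ has $\nu\equiv n\pmod q$, which leaves at most $\lceil512T_J/q\rceil$ pairs $(W,c)$. For each pair, $h$ lies in $[c-n,c-n+q(q+1))$, which contains at most two hubs. The words $W[y,h')$ are counted in the same way. ∎

**Proof of Theorem B(1).** Apply Lemma 3 for every $J\ge2$, with trivial routings and $q=1$. Also add all factors of length at most $256$. Each length $n$ is used by at most two values of $J$, and for these $T_J\le1+p_x(768n)/n$. ∎

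### Making the hubs sparser

The next lemma adds one step to a routing. The new words are spread over a whole *window* of levels $[a,b]$, so that each level contributes few of them.

**Lemma 4.** Let $7\le a\le b$, and suppose that $S$ has a $(t,w_0,2^a)$-routing. Let $\beta_a,\dots,\beta_b$ satisfy
$$\beta_j\ge2^{-j},\qquad \beta_{j+1}\ge\beta_j/2,\qquad \sum_{j=a}^b\beta_j\ge\frac2{w_0}.$$
One can obtain a $(t+1,2^a,3m_b)$-routing by adding to $S$, for each $j\in[a,b]$, at most
$$K_j=\lceil2000\beta_jT_j\rceil$$
words of each length in $(m_j,3m_j)$.

*Proof.* Put $w=2^a$ and
$$\rho_a=\frac2{w_0},\qquad \rho_{j+1}=\max(0,\rho_j-\beta_j),\qquad \sigma_j=\sum_{l=a}^{j-1}2\cdot4^{-l}<3\cdot4^{-a}.$$
Then $\rho_{b+1}=0$.

A *$j$-scheme* on a word $W$ consists of a set $H$ of hubs and a set $R$ of *waiting* positions, subject to three conditions.

* **(S1)** Distinct elements of $H$ differ by at least $w$.
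* **(S2)** Every interval $I$ satisfies $|H\cap I|\le\sigma_j|I|+4^j$ and $|R\cap I|\le\rho_j|I|+4^j$.
* **(S3)** For every $e\le|W|$ there is $E\subseteq[0,e)$ with $|E|\le2\beta_jm_j$ such that every $z<e$ either reaches $H\cap[0,e)$ in $t+1$ steps, or reaches $(R\cap[0,e))\cup E$ in $t$ steps.

A $j$-scheme restricts to a $j$-scheme on any occurrence of a factor. We construct a $j$-scheme on every word of $\mathcal L$ of length $m_j$, by induction on $j\in[a,b]$.

For $j=a$, let $H=\varnothing$, let $R$ be the hub set of the given routing, and take $E=[\max(0,e-2^a),e)$.

Suppose that the $j$-schemes have been constructed, and write $m=m_j$. We process the words $V\in\mathcal C_j$ one at a time. Divide $V$ into blocks $B_i=[im,(i+1)m)$, for $0\le i\le31$, and put on each block its $j$-scheme $(H_i,R_i)$.

*Step 1: trim the hubs.* Delete from $H_i$ the hubs in the last $w$ positions of $B_i$. Now $\bigcup H_i$ satisfies (S1).

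For $e\in(im,(i+1)m]$, apply (S3) to the original scheme on $B_i$ with endpoint $e'=\min(e,(i+1)m-w)$, and add $[e',e)$ to the exceptional set. This shows that the trimmed block satisfies the conclusion of (S3) with a set $E_i(e)$ of size at most $2\beta_jm+w$.

*Step 2: thin the waiting set.* Let $R=\bigcup R_i$ and $\bar\rho=\rho_j+4^{-j}$. An interval $I$ meets at most $|I|/m+2$ blocks, so
$$|R_i|\le\bar\rho m,\qquad |R\cap I|\le\bar\rho|I|+2\cdot4^j.$$
Put $\theta=\rho_{j+1}/\bar\rho\in[0,1)$. Form $R'\subseteq R$ by keeping the $l$-th smallest element of $R$ exactly when $\lfloor l\theta\rfloor>\lfloor(l-1)\theta\rfloor$. Among any $n$ consecutive elements of $R$, the number kept is within $1$ of $\theta n$. Hence
$$|R'\cap I|\le\rho_{j+1}|I|+4^{j+1},\qquad |R_i\setminus R'|\le\beta_jm+4^j+1. \tag{1}$$
Define
$$Q_i(e)=E_i(e)\cup\big((R_i\setminus R')\cap[0,e)\big),\qquad Q_i=Q_i((i+1)m)\subseteq B_i.$$
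Since $w+4^j+1\le8^j\le\beta_jm$, we have
$$|Q_i(e)|\le4\beta_jm. \tag{2}$$
Every position of $B_i$ reaches $H_i$ in $t+1$ steps, or reaches $(R'\cap B_i)\cup Q_i$ in $t$ steps.

*Step 3: create hubs.* For each $i\le29$ in turn, we create $4j+1$ hubs in $B_{i+2}$, one at a time. We *serve* each $z\in Q_i$ by adding $V[z,h)$ to $S$ for one of these hubs $h$. Such a word has length in $(m,3m)$.

Call a length *full* once $K_j$ words of that length have been added at this level of the present construction, counting all $V\in\mathcal C_j$. By (2), at most $120\beta_jT_jm$ words are added at this level. So there are never more than $m/16$ full lengths.

Call $h\in B_{i+2}$ *admissible* if:

* it is at distance at least $w$ from every current hub of $V$;
* the length $h-z$ is not full for at least half of the unserved $z\in Q_i$.

Each block contains at most $\sigma_jm+4^j+4j+1\le5\cdot4^{-a}m$ hubs. Only three blocks affect the first condition, so it excludes at most
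$$2w\cdot15\cdot4^{-a}m=30\cdot2^{-a}m\le m/4$$
positions. For each unserved $z$, at most $m/16$ positions $h$ make $h-z$ full. By double counting, the second condition excludes at most $m/8$ positions. Thus **at least $m/2$ positions are admissible**.

Choose any admissible $h$, make it a hub, and serve every unserved $z\in Q_i$ for which $h-z$ is not full. The added words have distinct lengths, so the bound $K_j$ is respected. Each choice at least halves the unserved set. Since $|Q_i|\le m=2^{4j}$, all of $Q_i$ is served after $4j+1$ choices.

Let $H'$ consist of the trimmed sets $H_i$ and the created hubs. It satisfies (S1).

*Step 4: check the next scheme.* Suppose that $j<b$. We claim that $(H',R')$ is a $(j+1)$-scheme on $V$. Condition (S2) follows from (1) and from
$$|H'\cap I|\le\sigma_j|I|+(4^j+4j+1)(|I|/m+2)\le\sigma_{j+1}|I|+4^{j+1}.$$
For (S3), let $e\in(im,(i+1)m]$. If $l\le i-3$, then $Q_l$ is served by hubs lying before $e$. We may therefore take
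$$E=Q_{i-2}\cup Q_{i-1}\cup Q_i(e),$$
omitting negative indices. Its size is at most $12\beta_jm_j\le2\beta_{j+1}m_{j+1}$.

Restricting to homes gives a $(j+1)$-scheme on every word of $\mathcal L$ of length $m_{j+1}$. This completes the induction.

*Step 5: extract the routing.* At level $j=b$, Steps 1–3 give $R'=\varnothing$, because $\theta=0$. Thus in each $V\in\mathcal C_b$, every $z\le|V|-3m_b$ reaches in $t+1$ steps a hub $h<z+3m_b$.

Given $W\in\mathcal L$, cover it by the *segments*
$$[13im_b,(13i+16)m_b)\cap[0,|W|),\qquad i\ge0.$$
Copy into each nonempty segment the hubs lying in its home in $\mathcal C_b$. Every interval $[z,z+3m_b)$ of $W$ lies in a segment, so $z$ reaches a hub as required. Any $w$ consecutive positions meet at most two segments, and hence contain at most two hubs. ∎

## 4. An even number of pieces

**Proof of Theorem B(2).** The case $s=1$ follows from B(1), so let $s\ge2$. Lemma 2 gives $T_j=O(f(m_j)/m_j)$. Put
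$$\beta_j=\frac{60m_j}{g_s(m_j)}\ \ge\ 4\big(\Lambda_s(m_{j+1})-\Lambda_s(m_j)\big). \tag{3}$$
By Lemma 1(b,c), we have $\beta_j\ge2^{-j}$ and $\beta_{j+1}\ge\beta_j/2$ for large $j$.

*Claim.* For $0\le t\le s-1$, there is $S_t$ with $p_{S_t}=O(1+f/g_s)$ that has a $(t,w,N)$-routing for every large integer $N$. Here $w=2$ if $t=0$, and $w\ge\Lambda_{s-t}(N)^5$ if $t\ge1$.

The trivial routing proves the case $t=0$. Suppose that the claim holds for some $t\le s-2$, and put $r=s-t\ge2$. By Lemma 1(a,d), all sufficiently large levels can be partitioned into consecutive windows $[a,b]$ with
$$\tfrac14\le\Lambda_r(m_{b+1})-\Lambda_r(m_a)\le\tfrac13. \tag{4}$$
In each window, apply Lemma 4 to the $(t,w_0,2^a)$-routing supplied by the claim. We must check that $\sum_{j=a}^b\beta_j\ge2/w_0$.

If $t=0$, then (3) and (4) show that the sum is at least $1=2/w_0$. If $t\ge1$, Lemma 1(c) gives, for large $a$,
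$$\sum_{j=a}^b\beta_j\ge4\int_{m_a}^{m_{b+1}}\frac{dy}{g_r(y)\Lambda_r(y)^2}\ge\frac1{\Lambda_r(m_{b+1})^2}\ge\frac2{\Lambda_r(2^a)^5}\ge\frac2{w_0}.$$
Here we used $\Lambda_r(m_{b+1})\le\Lambda_r(2^a)+1$, which follows from (4), Lemma 1(d) and $m_a=(2^a)^4$.

Let $S_{t+1}$ be the union of the resulting languages. A length $n$ lies in at most one interval $(m_j,3m_j)$. It then gains at most $K_j=O(1+f(n)/g_s(n))$ words.

Given large $N$, take the last window with $m_{b+1}\le N$. It provides a $(t+1,2^a,N)$-routing. By (4) for this window and the next, and by Lemma 1(a,d),
$$\Lambda_r(m_a)\ge\Lambda_r(N)-\tfrac23=\Lambda_r(\Lambda_{r-1}(N))+\tfrac13\ge\Lambda_r\big(\Lambda_{r-1}(N)^{20}\big).$$
Therefore $2^a=m_a^{1/4}\ge\Lambda_{r-1}(N)^5$. This proves the claim.

Now use the claim with $t=s-1$ in both directions. For large $J$, we obtain forward and backward $(s-1,w,m_{J-1})$-routings with $w\ge(\ln m_{J-1})^5$. Lemma 3 therefore applies with $q=J^2$. Over all large $J$, it adds
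$$O\left(1+\frac{f(n)}{n\ln^2n}\right)=O\left(1+\frac{f(n)}{g_s(n)}\right)$$
words of length $n$, by Lemma 1(c). All sufficiently long factors now lie in $S^{2s}$. Add the finitely many remaining factors to $S$. ∎

Taking $f=g_s$ proves Theorem A(1) for every $k\ne3$.

## 5. Three pieces

With three pieces, a forward hub must be joined to a backward hub by a single word. To prevent too many of these middle words from having the same length, we use many backward routings at once.

**Proof of Theorem A(1) for $k=3$.** Here $T_j=O(\log j)$. Partition the levels $j\ge7$ into consecutive windows $[a,b]$ with
$$b-a+1=\lceil(\log_2a)/100\rceil.$$
In each window and each direction, apply Lemma 4 to the trivial routing, with $\beta_j=1/(b-a+1)$. Since $K_j=O(1)$, the union $S$ of the resulting languages has bounded complexity.

Perform these constructions one after another, choosing every hub in Step 3 uniformly at random among the admissible positions. Each $V\in\mathcal C_j$ then carries $30(4j+1)$ *hub variables* for each direction, namely the positions of the hubs created in it. Conditional on all earlier choices, a hub variable of level $j$ takes any given value with probability at most $2/m_j$.

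*Locating the hubs.* Fix a window $[a,b]$ and a word $W\in\mathcal C_J$ with $J>b$. Define *placements* $(V,o)$ as follows.

* A segment from Step 5 that starts at $z$, and whose home starts at $z^*$ in $V\in\mathcal C_b$, gives the placement $(V,z-z^*)$.
* A placement $(V,o)$ with $V\in\mathcal C_j$ and $j>a$ gives $32$ further placements. If the home of the $i$-th block of $V$ starts at $z^*$ in $V^*\in\mathcal C_{j-1}$, the corresponding placement is $(V^*,o+im_j-z^*)$.

There are $O(16^{J-b}32^{b-a})=O(32^{J-a})$ placements. They depend only on the homes, and not on the random choices. By construction, every forward hub of $W$ equals $o+\xi$ for some placement $(V,o)$ and some hub variable $\xi$ of $V$. Similarly, every backward hub equals $|W|-o'-\xi'$ for a backward placement and one of its hub variables.

*Factorising.* Fix large $J$. Use the forward routing of the last window $[a,b]$ with $b<J$. Then $J-a\le2\lceil(\log_2J)/100\rceil$. Hence there are $O(J^{1/10}\log J)$ pairs $(W,\pi)$ with $W\in\mathcal C_J$ and $\pi$ a forward placement for $W$.

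The interval $[0.9J,J-1]$ contains $\Omega(J/\log J)$ windows. Assign to each pair $(W,\pi)$, deterministically, a different one of these windows.

Let a factor with length in $(m_J,m_{J+1}]$ have home $W[z,z')$. Route $z$ forward to a hub $h=o+\xi$, belonging to a placement $\pi$. Route $z'$ backward using the window assigned to $(W,\pi)$. This gives a hub $h'=|W|-o'-\xi'$, belonging to a backward placement $\pi'$. Then
$$W[z,z')=W[z,h)\,W[h,h')\,W[h',z').$$
The outer pieces lie in $S$ and are shorter than $3m_{J-1}$. The middle piece has length
$$|W|-o-o'-\xi-\xi', \tag{5}$$
which lies in $(m_{J-1},m_{J+1}]$.

*Counting middle pieces.* Consider all possible tuples $(W,\pi,\xi,\pi',\xi')$, regarding $\xi$ and $\xi'$ as variables. This is a deterministic set of size $O(J^3\,32^{J/10})=O(J^32^{J/2})$.

Suppose that two tuples have different pairs of variables $(\xi,\xi')$. Equality of their expressions (5) is then a nontrivial linear equation in hub variables of level at least $0.9J$. Condition on all choices preceding the last variable with a nonzero coefficient. This shows that the equation holds with probability at most $2\cdot16^{-0.9J}$.

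The probability of any such equality for a given $J$ is therefore $O(J^62^{-2.6J})$. This is summable. By the Borel–Cantelli lemma, we can fix the choices so that no such equality holds for any sufficiently large $J$.

For such $J$, two middle pieces of equal length have the same variables $\xi$ and $\xi'$. The variable $\xi'$ determines its window, and hence the pair $(W,\pi)$. The two pieces thus start at the same position $o+\xi$ of the same word $W$, so they are equal.

Each length is used by at most two values of $J$. Adding all these middle pieces, and finitely many short factors, therefore keeps $p_S$ bounded and gives $\mathrm{Fac}(x)\subseteq S^3$. ∎

## 6. Lower bounds

### The words $x_f$

**Lemma 5.** For every regular $f$ there is a binary Toeplitz word $x=x_f$ with the following properties.

* **(T1)** The starting positions of any factor of length $n\ge1$ have upper density $O(1/f(n))$.
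* **(T2)** For any $d\ge0$, the pair $\big(x[z,z+n),\,x[z+d,z+d+n)\big)$ takes $O(f(n))$ values as $z$ varies.

The implied constants depend only on $f$. In particular, $p_x=\Theta(f)$.

*Proof.* Put $\varphi(y)=f(y)/y$. Choose a power of two $q\ge2$ with $\varphi(4y)\le q\varphi(y)$ for all $y\ge1$, and let $P=2q+3$. Define
$$\ell_0=1,\qquad q_j=\begin{cases}q&\text{if }P^j<f(\ell_j),\\1&\text{otherwise,}\end{cases}\qquad \ell_{j+1}=\ell_jP/q_j.$$
The ratios $\gamma_j=P^j/f(\ell_j)$ satisfy
$$\gamma_{j+1}/\gamma_j=q_j\varphi(\ell_j)/\varphi(\ell_{j+1}).$$
If $\gamma_j<1$, this quotient lies in $[1,q]$, because $P/q\le4$. If $\gamma_j\ge1$, it lies between a fixed positive constant and $1$. Hence
$$P^j=\Theta(f(\ell_j)). \tag{6}$$

Let $x^{(j)}$ be obtained from the periodic pattern
$$\big(0^{P-q_j-2}\,1\,?^{q_j}\,1\big)^\omega$$
by filling the holes "?", in order, with the letters of $x^{(j+1)}$. The hole numbered $i$, counting from $0$, has position greater than $i$. So every letter is determined after finitely many rounds. Put $x=x^{(0)}$. The partial word obtained after $j$ rounds has period $P^j$, so $x$ is a Toeplitz word.

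The holes in an interval of $x^{(i)}$ correspond to an interval of $x^{(i+1)}$. Starting from an interval of length $n$ in $x$, we thus obtain intervals of lengths $n_i$ in $x^{(i)}$. Since $|n_{i+1}-n_iq_i/P|\le q$ and $q_i/P\le1/2$,
$$|n_i-n/\ell_i|\le2q. \tag{7}$$

For (T2), take the least $j$ with $\ell_j\ge n$. By (7), each of the two intervals has at most $2q+1$ holes left after $j$ rounds. The pair is determined by $z\bmod P^j$ and the letters in these holes. This gives at most $4^{2q+1}P^j=O(f(n))$ pairs.

For (T1), we may assume that $n\ge3P$. Take the largest $j$ with $3P\ell_j\le n$. By (7), $n_i\ge2P$ for $i\le j$. In each $x^{(i)}$, the word $0^{q+1}1$ occurs precisely at the positions of one residue class modulo $P$. So any factor of length at least $2P$ determines its position modulo $P$.

Suppose that two occurrences of a factor of length $n$ in $x$ are at distance $D$. Then $P\mid D$, and their holes give equal factors of $x^{(1)}$ at distance $Dq_0/P$. Repeating the argument shows that $Dq_0\cdots q_{j-1}/P^j$ is an integer. As $P$ is odd and the $q_i$ are powers of two, $P^j\mid D$. The upper density is therefore at most $P^{-j}$. By (6) and regularity, this is $O(1/f(n))$. ∎

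### A graph bound

Let $e_k(N)$ be the least number of edges in a graph on $N$ consecutive integers in which any two vertices are joined by a monotone path of at most $k$ edges. This property passes to subintervals. The *length* of an edge is the distance between its endpoints.

The following bound is a form of the one in [4]. We include a proof in our normalisation.

**Lemma 6.** Put $\lambda_1(N)=N$, $\lambda_2(N)=\ln N$, $\lambda_3(N)=\ln\ln N$, and $\lambda_{2s}=\lambda_{2s+1}=\Lambda_s$ for $s\ge2$. Then $e_k(N)=\Omega(N\lambda_k(N))$ for each fixed $k$.

*Proof.* The case $k=1$ is clear, and $e_{2s}\ge e_{2s+1}$. For $k=2,3,5,7,\dots$, we find integers $F(n)>n$ such that:

* (i) every graph of this kind on $F(n)$ vertices has at least $F(n)/4$ *long* edges, meaning edges of length at least $n$;
* (ii) $\lambda_k(F(n))\le\lambda_k(n)+O(1)$ for large $n$.

This suffices. By (i), a graph of this kind on $N\ge F(n)$ vertices has at least $N/8$ edges with length in $[n,F(n))$. By (ii), iterating $F$ produces $\Omega(\lambda_k(N))$ disjoint such ranges below $N$.

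For $k=2$, take $F(n)=4n$. In each of the $2n$ disjoint pairs $\{i,i+2n\}$, at least one vertex lies on a long edge. So there are at least $n$ long edges. Condition (ii) is clear.

For odd $k\ge3$, let $M$ be the least positive integer with $e_{k-2}(M)\ge(n+1)M$. By induction, $M$ exists and $\lambda_{k-2}(M)=O(n)$. Put $F(n)=4nM$.

Suppose that (i) fails. Then more than $2nM$ vertices lie on no long edge. Choose $v_1<\dots<v_M$ among them with gaps at least $2n$. Split the vertex set into $M$ intervals by cutting just before $v_i-n$, for $2\le i\le M$, and contract each interval to a point.

The first and last edges of a monotone path from $v_i$ to $v_{i'}$, where $i<i'$, lie inside the intervals of $v_i$ and $v_{i'}$. Hence the contracted graph has monotone paths of at most $k-2$ edges, and so it has at least $(n+1)M$ edges. At most $M-1$ of these join consecutive intervals. The others come from distinct long edges, so there are more than $nM$ long edges. This contradiction proves (i).

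For (ii), use Lemma 1(a,d).

* If $k=3$, then $F(n)=O(n^2)$, which gives (ii).
* If $k=5$, then $\ln\ln F(n)=O(n)$. Hence $\Lambda_2(F(n))=2+\Lambda_2(\ln\ln F(n))\le\Lambda_2(n)+O(1)$.
* If $k=2s+1\ge7$, then $\Lambda_{s-1}(F(n))\le\Lambda_{s-1}(M)+\ln(4n)=O(n)$. Hence $\Lambda_s(F(n))=1+\Lambda_s(\Lambda_{s-1}(F(n)))\le\Lambda_s(n)+O(1)$. ∎

**Proof of Theorem B(3).** Suppose that $\mathrm{Fac}(x_f)\subseteq S^k$. Join two nonnegative integers $z<z'$ whenever $x_f[z,z')\in S$. Any $N$ consecutive vertices span at least $e_k(N)$ edges. By (T1), the left endpoints of edges of length $n$ have upper density $O(p_S(n)/f(n))$. Averaging over consecutive blocks of $N$ vertices gives
$$\frac{e_k(N)}N=O\left(\sum_{n=1}^N\frac{p_S(n)}{f(n)}\right).$$
Lemma 6 now gives the stated bound. If $p_S=o(f/g_s)$, the sum would be $o(\Lambda_s(N))$, a contradiction. ∎

**Proof of Theorem A(2).** Take $x=x_f$. If $k\ne3$, a bounded $p_S$ is $o(f/\tau_k)$, so B(3) applies.

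Let $k=3$, and suppose that $\mathrm{Fac}(x)\subseteq S^3$ with $p_S\le K$. Take $m$ large, and put $n=\lceil m\ln^3m\rceil$ and $M=A\ln m$, where $A$ is a large constant. Call a factor of length $n$ *good* if:

* it has no prefix or suffix in $S$ longer than $m$;
* it has at most $M$ prefixes and at most $M$ suffixes in $S$ of length at most $m$.

By (T1), the positions $z$ at which $x[z,z+n)$ fails the first condition have upper density
$$O\left(\sum_{m<i\le n}\frac1{f(i)}\right)=O\left(\frac m{f(m)}\ln\frac nm\right)=O\left(\frac{\tau_3(m)}{f(m)}\right)=o(1).$$
Also by (T1), the upper mean over $z$ of the number of prefixes and suffixes counted in the second condition is $O(1+\sum_{i\le m}1/f(i))=O(\ln m)$. For large $A$, Markov's inequality shows that this condition fails with upper density at most $1/4$.

Good factors therefore occupy a set of starting positions of lower density at least $1/2$. By (T1), there are $\Omega(f(n))$ distinct good factors.

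On the other hand, (T2) gives $O(f(m))$ possibilities for the pair consisting of the prefix and the suffix of length $m$. Given this pair, a good factor $s_1s_2s_3\in S^3$ has at most $M$ choices for $s_1$ and at most $M$ for $s_3$. The length of $s_2$ is then fixed, leaving at most $K$ choices. Thus
$$f(n)=O(f(m)\ln^2m).$$
For large $m$, this contradicts $f(n)/f(m)\ge n/m\ge\ln^3m$. ∎

## 7. Proof of Corollary C

We may always add the empty word to $S$ and make the number of pieces even. So B(3) shows that $\sum_np_S(n)/f(n)$ diverges whenever $\mathrm{Fac}(x_f)\subseteq S^k$ for some $k$.

1. Theorem B(1) gives $c(x)\le\alpha-1$. For $f(y)=y^\alpha$, the divergence excludes $p_S(n)=O(n^\beta)$ with $\beta<\alpha-1$. Hence $c(x_f)=\alpha-1$.
2. The first statement is A(1). The second follows from B(3), applied to the same word $x_f$ for every $s$.
3. Take $f(y)=y(1+\ln y)^2$. Part 1 gives $c(x_f)=0$. Since $\sum1/f(n)$ converges, $d_0(x_f)=\infty$.
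4. Pansiot [7] proved that the complexity of a pure morphic word has order $1$, $n$, $n\log\log n$, $n\log n$ or $n^2$. The first four are $O(\tau_4)$. ∎
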